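\documentclass[aps,prd,onecolumn,notitlepage,amssymb,amsmath,a4paper]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{No localised drain stabilises a quantum vortex in a large circular trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A drain can stop a multiply quantised vortex from splitting, but it can also make trapped sound grow, as in a black hole bomb. Numerical spectra have indicated that a strong or wide drain removes both instabilities. We prove that this fails in every sufficiently large trap. For the Gross-Pitaevskii equation in a disc of radius $R$ with a Neumann wall, a vortex of any non-zero winding number on a localised drain of any strength has at least $cR$ unstable modes, with $c>0$ independent of $R$. The largest growth rate is at least $c/R$. For weak drains we also derive the growth rate of the dipole modes in closed form. For the lowest mode, it peaks at $1.05$ times the angular velocity of the fluid at the wall, whatever the shape of the drain.
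\end{abstract}
\maketitle

\section{Introduction}

The circulation of a vortex in a quantum fluid is an integer multiple $\ell$ of a basic quantum. Vortices with $|\ell|>1$ usually break apart \cite{shin}, because a negative energy excitation of the core can grow by emitting sound \cite{giacomelli}. Removing particles near the axis opposes this by setting up an inflow. Stabilisation of this kind has been found in simulations of atomic \cite{zezyulin} and polariton \cite{alperin} condensates, and drains sustain giant vortices in superfluid $^4$He \cite{svancara24}.

Losses in a rotating medium also amplify waves \cite{zeldovich}. A mirror turns this superradiance into the black hole bomb instability \cite{press}. Cardoso and Richartz \cite{cardosorichartz} observed that co-rotating waves have negative norm density near the axis of a lossy vortex, and found superradiant scattering numerically for $\ell=1,2$. Patrick \cite{patrick} discovered the resulting instability in a circular trap. He computed the spectrum for $\ell=2$, azimuthal numbers $m=1,2$ and a trap radius of $25$ healing lengths, and explained it with a WKB formula for weak dissipation. For sufficiently strong and wide drains he found no unstable mode.

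The instability has also been studied in hydrodynamic models. Matched asymptotics, developed for the Kerr bomb in \cite{cdly}, were applied in \cite{berti} to non-dispersive sound with a perfectly absorbing horizon. Later work has treated capillary-gravity waves by WKB methods \cite{primer} and the sloshing of a non-draining Rankine vortex \cite{sloshing}. A growing $m=1$ mode has now been observed in helium \cite{svancara26}.

These results leave open whether a suitable drain can stabilise a quantum vortex in a large condensate. We show that it cannot. Theorem~\ref{thm:any} proves instability for every winding number, including $\ell=1$, and for every localised drain, once the trap is large enough. Theorem~\ref{thm:weak} gives the asymptotically exact growth rate of the $m=1$ instability of \cite{patrick} for weak drains. Both are derived from the full Bogoliubov equations, without a WKB approximation or an assumed horizon.

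Sections~\ref{sec:setup} and \ref{sec:vort} define the model and its stationary flows. Section~\ref{sec:eigen} states the two theorems. Section~\ref{sec:match} reduces them to a zero-frequency problem, which is treated for arbitrary drains in Section~\ref{sec:any} and for weak drains in Section~\ref{sec:weak}. Section~\ref{sec:disc} discusses consequences and limitations. The supporting estimates are proved in the appendices.

\section{Set-up}\label{sec:setup}

We set $\hbar$, the particle mass, the interaction constant and the chemical potential to one. The Gross-Pitaevskii equation in the disc $r\le R$ is
\begin{equation}\label{GPE}
i\partial_t\Psi=\left[-\tfrac12\nabla^2-i\Gamma(r)+|\Psi|^2-1\right]\Psi+iP(r)\Psi_0,\qquad \partial_r\Psi|_{r=R}=0,
\end{equation}
where $\Psi_0$ is the stationary state. The Neumann wall is the one used in the analytical part of \cite{patrick}.

By a \emph{localised drain} we mean a continuous function $\Gamma\ge0$ with $\Gamma(0)>0$ that decays faster than every power of $r$. This includes the $\tanh$ profile of \cite{patrick} and the Gaussian of \cite{cardosorichartz}, with any height and width.

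The last term of \eqref{GPE} returns the lost particles near the wall. With $n=|\Psi_0|^2$, we take
\begin{equation}\label{P}
rn\,P(r)=B(R-r)\int_0^R\Gamma n\,s\,ds,
\end{equation}
where $B\ge0$ is a fixed continuous function with compact support in $[0,\infty)$ and unit integral. As in the linear analysis of \cite{patrick}, this source feeds only the background.

\section{Vortices}\label{sec:vort}

Throughout, a prime denotes $\partial_r$ and \emph{a dot denotes $r\partial_r$}. Write $\Psi_0=f(r)e^{i\ell\theta+i\Theta(r)}$, with $f$ bounded and positive for $r>0$. By reflection we may take $\ell\ge1$. The radial velocity is $v_r=\Theta'=-q/r$, which defines $q$. The stationary equations are
\begin{equation}\label{stat}
\ddot f=\left[\ell^2+q^2-2r^2(1-n)\right]f,\qquad nq=F\equiv2\int_0^r(\Gamma-P)n\,s\,ds,
\end{equation}
with $f'(R)=0$. Equation \eqref{P} gives $q(R)=0$.

We fix a constant $D\ge1$, independent of $R$, and call a solution a \emph{draining vortex} if $|v_r|\le D/r$. This is the usual bathtub fall-off, and it allows supersonic inflow near the drain. Appendix~\ref{app:stat} shows that for every $\ell$ and $\Gamma$ there is a $D$ for which draining vortices exist at all large $R$. For weak drains any $D\ge1$ will do. We do not need uniqueness.

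Let $\nu=\dot n/n$. The same appendix shows that, for large $R$, every draining vortex satisfies
\begin{equation}\label{bounds}
e^{-C/r^2}\le n\le1,\qquad |\nu|\le2\sqrt{\ell^2+D^2},\qquad |\nu|\le C/r,\qquad |q|\le Cr^2 .
\end{equation}
Here and below, $C$ and $c$ are positive constants independent of $R$. It follows that $f\propto r^\ell[1+O(r^2)]$ on the axis and that $P=O(1/R)$.

\section{Eigenmodes}\label{sec:eigen}

For $m\ge1$ we perturb the vortex by
\begin{equation}
\delta\Psi=e^{i\ell\theta+i\Theta}\left(u\,e^{im\theta-i\omega t}+v^*e^{-im\theta+i\omega^*t}\right),\qquad \phi=\frac{u-v}{f},\quad \eta=\frac{u+v}{f}.
\end{equation}
The variables $\phi$ and $\eta$ measure the phase and the relative density perturbation. Modes with $\re\omega>0$ co-rotate with the vortex. Linearising \eqref{GPE} gives the Bogoliubov equations of \cite{patrick}. Using \eqref{stat}, they become
\begin{equation}\label{BdG}
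\begin{aligned}
\ddot\phi+\nu\dot\phi-m^2\phi&=2w\eta+2iq\dot\eta, &\qquad w&=m\ell-(\omega+iP)r^2,\\
\ddot\eta+\nu\dot\eta-k^2\eta&=2w\phi+2iq\dot\phi, & k^2&=m^2+4nr^2 .
\end{aligned}
\end{equation}

A solution is \emph{regular} if $u$ and $v$ are bounded on the axis. The usual Volterra iteration from $r=0$ gives a basis of two regular solutions,
\begin{equation}\label{axis}
(u,v)=r^{m+\ell}[(1,0)+o(1)],\qquad (u,v)=r^{|m-\ell|}[(0,1)+o(1)].
\end{equation}
These expansions may be differentiated with $r\partial_r$. The two solutions are analytic in $\omega$ and depend continuously on the background. An eigenmode is a regular solution with $\phi'(R)=\eta'(R)=0$. It obeys the norm balance \cite{cardosorichartz,patrick}
\begin{equation}\label{balance}
\im\omega\int_0^R\rho_n\,r\,dr=-\int_0^R\Gamma\rho_n\,r\,dr,\qquad \rho_n=|u|^2-|v|^2=n\,\re(\eta^*\phi).
\end{equation}
A mode of positive norm therefore grows if its norm density, weighted by the drain, is negative.

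We parametrise the frequency by $\omega=p\sqrt{1+p^2/4}$. For each positive zero $j$ of the Bessel derivative $J_m'$, let
\begin{equation}
p_j=\frac jR,\qquad K_{mj}=\frac{2j}{\pi(j^2-m^2)J_m(j)^2}.
\end{equation}
The $p_j$ are the wavenumbers of sound in a uniform disc. Since $j>m$, the limit $p_j\to0$ forces $R\to\infty$, but $j$ need not stay bounded. The factor $K_{mj}$ is positive and tends to one as $j\to\infty$.

\begin{theorem}\label{thm:any}
Fix $\ell\ge1$, a localised drain $\Gamma$ and $D$. There is an integer $m_*(\ell,D)$ such that, for each $m\ge m_*$, there are constants $p_*,c,C>0$ with the following property. For every $R$, every draining vortex and every $j$ with $p_j\le p_*$, there are eigenvalues $\omega^\pm$ satisfying
\begin{equation}\label{result1}
c\,\frac{p_j^{2m}}{R}\le\pm\im\omega^\pm\le C\,\frac{p_j^{2m}}{R}.
\end{equation}
They lie at $pR=\pm j+o(1)$ as $p_j\to0$.
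\end{theorem}

The spacing of the zeros $j$ tends to $\pi$. For large $R$, a single such $m$ therefore supplies about $p_*R/\pi$ unstable co-rotating modes, and the fastest grows at a rate of order $1/R$.

For the second result, let $n_0(r)$ be the density of the non-draining vortex in the plane. Its square root is the unique positive solution of the first equation in \eqref{stat} with $q=0$, $f(0)=0$ and $f(\infty)=1$, and it is strictly increasing \cite{herve,chen}. Define
\begin{equation}\label{gamma}
\gamma=\int_0^\infty\Gamma(r)\,n_0'(r)\,dr>0 .
\end{equation}

\begin{theorem}\label{thm:weak}
Fix $\ell\ge1$ and $D$. Let $m=1$ and $\Gamma=\epsilon\hat\Gamma$, with $\hat\Gamma$ a fixed localised drain. As $\epsilon\to0^+$ and $p_j\to0$, at any relative rate, every draining vortex has eigenvalues $\omega^\pm$ at $pR=\pm j+o(1)$ with
\begin{equation}\label{result2}
\im\omega^\pm=\pm\frac{\pi\ell K_{1j}}{4R}\,\frac{\gamma\,p_j^2}{p_j^2+\gamma^2}\,[1+o(1)].
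\end{equation}
\end{theorem}

\section{Matching method}\label{sec:match}

As in \cite{cdly,berti}, we match a nearly static inner solution to an outer sound wave. Here the equations are of fourth order, so we must also control a pair of density waves that behave like $e^{\pm2r}$.

Fix $m$ and consider any sequence of draining vortices and zeros $j$ with $p_j\to0$. Put $p=(\pm j+\zeta)/R$ with $\zeta$ complex and $|\zeta|\le\zeta_0$. The zeros of $J_m'$ are simple. By the large-argument form of $J_m$, we can therefore fix $\zeta_0\le1/2$ so that these discs are disjoint and
\begin{equation}\label{simple}
\sqrt j\,|J_m'(pR)|\ge c|\zeta|\quad\text{for all }j.
\end{equation}

Let $\tau=p/\sqrt{4+p^2}$. We call a regular solution \emph{acoustic} if $\eta'(R)=\tau\phi'(R)$. This is one linear condition on a two-dimensional space, so non-zero acoustic solutions always exist. An acoustic solution is an eigenmode exactly when $\phi'(R)=0$.

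Define $\cA=|\phi|+|\dot\phi|$, and define $\alpha(r)$ and $\beta(r)$ by $\phi=\alpha r^m+\beta r^{-m}$ and $\dot\phi=m(\alpha r^m-\beta r^{-m})$. Then
\begin{equation}\label{ab}
r^m\dot\alpha=-r^{-m}\dot\beta=(\ddot\phi-m^2\phi)/2m .
\end{equation}
Choose matching radii $r_*\to\infty$ with $r_*\le p_j^{-1/2}$, and write $\alpha_*=\alpha(r_*)$. The following lemma is proved in Appendix~\ref{app:match}.

\begin{lemma}\label{lem:match}
There is a fixed radius $r_1$ such that any sequence of acoustic solutions with bounded Cauchy data at $r_1$ has the following properties.

(i) On $[r_1,R]$, $|\phi|+|\eta|\le Cr^m$. On $[r_1,r_*]$, $\cA\le Cr^m$ and
\begin{equation}\label{near}
|\eta|+|\eta'|\le C\left(r^{-2}\cA+e^{-r/4}\right),\qquad |\ddot\phi-m^2\phi|\le C\left(r^{-1}\cA+re^{-r/4}\right).
\end{equation}

(ii) Suppose also that $\cA(r_*)\le C|\alpha_*|r_*^m$ and $|\alpha_*|\ge c/r_*^2$. Then
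\begin{equation}\label{wall}
\phi'(R)=e^{i\Lambda(R)}\alpha_*\,m!\,(2/p)^m\,p\left[J_m'(pR)+o(j^{-1/2})\right],
\end{equation}
where $\Lambda(R)$ is analytic in $p$. If moreover $\zeta\to0$, then
\begin{equation}\label{norm}
\int_{r_*}^R\rho_n\,r\,dr=\pm|\alpha_*|^2\,\frac{(m!)^2R}{2\pi K_{mj}}\left(\frac{2}{p_j}\right)^{2m}[1+o(1)].
\end{equation}
\end{lemma}

We use the lemma in two ways. First, \eqref{stat} and \eqref{bounds} let us pass to a subsequence along which $n$, $\nu$ and $q$ converge locally uniformly to a profile on the whole plane. Acoustic solutions with bounded data then converge, along a further subsequence, to a regular solution of \eqref{BdG} with $\omega=P=0$. The limit is $O(r^m)$ and obeys \eqref{near} for all $r\ge r_1$. We call it a \emph{static limit}. It is non-zero if the data have unit size.

Second, suppose a family of acoustic solutions is analytic in $\zeta$ and satisfies the hypotheses of (ii) throughout $|\zeta|\le\zeta_0$. The error in \eqref{wall} is then uniform in $\zeta$, because the lemma applies to every sequence of values of $\zeta$. By \eqref{simple} and Rouch\'e's theorem, $\phi'(R)$ eventually has exactly one zero in the disc, and this zero tends to $\zeta=0$. It is the eigenvalue $\omega^\pm$. Its imaginary part follows from \eqref{balance} and \eqref{norm}.

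\section{Drains of arbitrary strength}\label{sec:any}

Equation \eqref{axis} shows that $\rho_n$ is generically negative close to the axis \cite{cardosorichartz}. For a wide drain we need its sign at all radii.

\begin{lemma}\label{lem:sign}
For $m\ge m_*(\ell,D)$, every non-zero static limit has $\rho_n<0$ for all $r>0$, and $|\phi|+|\eta|\to\infty$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\chi=(\phi,\eta)^{\mathrm T}$. Appendix~\ref{app:ric} shows that, for large $m$, all regular static solutions obey $\dot\chi=(U+iV)\chi$. The real matrices $U(r)$ and $V(r)$ satisfy, for all $r>0$,
\begin{equation}\label{box}
\begin{gathered}
\tfrac12m\le U_{11}\le2m,\qquad \tfrac12k\le U_{22}\le2k,\qquad \frac{m\ell}{3k}\le U_{12},\,U_{21}\le\frac{5m\ell}{k},\\
|V_{12}|\le9D,\qquad |V_{21}|\le\frac{9Dm}{k},\qquad |V_{11}|,\,|V_{22}|\le\frac{\sqrt m}{k}.
\end{gathered}
\end{equation}
Put $Z=\re(\eta^*\phi)$ and $T=U_{11}+U_{22}$. Then
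\begin{equation}\label{mono}
\begin{aligned}
\dot Z-TZ&=U_{21}|\phi|^2+U_{12}|\eta|^2-(V_{11}-V_{22})\,\im(\eta^*\phi)\\
&\ge k^{-1}\left(m\ell/3-\sqrt m\right)|\chi|^2>0 .
\end{aligned}
\end{equation}
Suppose $Z\ge0$ at some radius. Then $Z$ is positive beyond that radius. Since $T\ge k/2\ge r\sqrt n$, it satisfies $Z'\ge\sqrt n\,Z$ there and grows exponentially. This contradicts $\chi=O(r^m)$, so $\rho_n=nZ<0$ everywhere.

The off-diagonal entries in \eqref{box} are bounded independently of $m$. Hence $r\partial_r|\chi|\ge(m/4)|\chi|$ for large $m$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Take $r_*=p_j^{-1/2}$ and consider acoustic solutions with unit data. By \eqref{ab} and \eqref{near}, $|\alpha_*-\alpha(r)|\le C/r$ on $[r_1,r_*]$. Along a convergent subsequence, $\alpha_*$ therefore tends to the coefficient $\alpha(\infty)$ of the static limit.

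This coefficient is not zero. Suppose it were, and that the limit has $\cA=O(r^a)$ with $1\le a\le m$. Integrating \eqref{ab}, from infinity for $\alpha$ and from $r_1$ for $\beta$, gives $\cA=O(r^{a-1})$. After $m$ such steps $\cA$ is bounded, and so is $\eta$ by \eqref{near}. This contradicts Lemma~\ref{lem:sign}.

Thus $|\alpha_*|$ is eventually bounded above and below for all acoustic solutions with unit data. The acoustic condition and the normalisation $\alpha_*=1$ then determine a unique regular solution. It is analytic in $\zeta$ by Cramer's rule, and it satisfies the hypotheses of Lemma~\ref{lem:match}(ii). The eigenvalues $\omega^\pm$ therefore exist.

Now pass to a subsequence on which the eigenmodes have a static limit, which is non-zero. Since $|\rho_n|\le C(1+r)^{2m}$, dominated convergence gives
\begin{equation}
-\int_0^R\Gamma\rho_n\,r\,dr\to Q\equiv-\int_0^\infty\Gamma\rho_n^{\rm static}\,r\,dr .
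\end{equation}
Lemma~\ref{lem:sign} gives $Q>0$. By \eqref{near}, the region $r<r_*$ contributes $O(r_*^{2m})=O(p_j^{-m})$ to the norm, which is negligible beside \eqref{norm}. Hence \eqref{balance} gives
\begin{equation}
\im\omega^\pm=\pm\frac{2\pi K_{mj}Q}{(m!)^2R}\left(\frac{p_j}{2}\right)^{2m}[1+o(1)].
\end{equation}
Every sequence with $p_j\to0$ has a subsequence of this kind, with $0<Q<\infty$. If no constants $p_*,c,C$ made the theorem true, we could select a sequence with no such subsequence. This proves the theorem.
\end{proof}

\section{Weak drains}\label{sec:weak}

Formula \eqref{result2} has a simple interpretation. A long dipole wave produces an almost uniform velocity $\mathbf U$ at the centre, and a free vortex moves with it \cite{sonin}. The drain pulls the vortex back, so that its position obeys $\partial_t\mathbf X=\mathbf U-\gamma\mathbf X$ and $|\mathbf X|^2\propto1/(\omega^2+\gamma^2)$. The displacement carries negative norm, which the drain removes. The proof below derives this response from \eqref{BdG}.

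\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Put $\delta=\epsilon+p_j$ and $r_*=\delta^{-1/2}$. Appendix~\ref{app:stat} shows that $q$ and $\dot q$ are $O(\epsilon\min\{1,r^2\})$ for $r\le r_*$. The limiting profile is therefore $n_0$.

We first identify the static limit. Define $\phi_T=\ell/r$ and $\eta_T=-\nu/2r$. When $q=0$, this pair is a translation of the vortex. By \eqref{stat}, $z=\nu/2$ satisfies
\begin{equation}\label{z}
\dot z+z^2=\ell^2+q^2-2r^2(1-n).
\end{equation}
This equation and its derivative give
\begin{equation}\label{trans}
\ddot\phi_T+\nu\dot\phi_T-\phi_T=2\ell\eta_T,\qquad
\ddot\eta_T+\nu\dot\eta_T-k^2\eta_T=2\ell\phi_T-2q(\dot q-q)/r .
\end{equation}
On the limiting profile, $(\phi_T,\eta_T)$ is thus a regular static solution.

An independent regular solution starts as $\phi\simeq\eta\simeq r$. The static equations read
\[
r\partial_r(n_0\dot\phi)=n_0(\phi+2\ell\eta),\qquad r\partial_r(n_0\dot\eta)=n_0(k^2\eta+2\ell\phi),
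\]
so this solution stays positive and increasing. At large $r$ it satisfies $\eta''+\eta'\ge2\eta$, and so it grows exponentially. Every static limit is therefore a multiple of $(\phi_T,\eta_T)$. In particular, $\phi(r_1)$ stays away from zero for acoustic solutions with unit data. The normalisation $\phi(r_1)=\ell/r_1$ then gives an analytic family with bounded data, which converges locally to $(\phi_T,\eta_T)$.

The limit has $\alpha(\infty)=0$, so we need $\alpha_*$ to the next order. Consider the Wronskian
\begin{equation}
W=n\left(\phi_T\dot\phi-\dot\phi_T\phi+\eta_T\dot\eta-\dot\eta_T\eta\right).
\end{equation}
It equals $2(u_T\dot u-\dot u_Tu+v_T\dot v-\dot v_Tv)$, which vanishes on the axis by \eqref{axis}. For $r\le r_*$ we have $P=0$, and \eqref{BdG} and \eqref{trans} give the exact identity
\begin{equation}\label{Wdot}
\dot W=2n\left[-\omega r^2(\phi_T\eta+\eta_T\phi)+iq(\phi_T\dot\eta+\eta_T\dot\phi)+q(\dot q-q)\eta/r\right].
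\end{equation}
For $r\le r_1$ the right side is $O(\delta r^2)$. By \eqref{bounds} and \eqref{z}, $\eta_T=O(r^{-2})$ and $\dot\eta_T=O(r^{-1})$. On $[r_1,r_*]$, \eqref{near} therefore gives
\begin{equation}\label{West}
|\dot W|\le C\delta\left(\cA+e^{-r/5}\right),\qquad W=2\ell n\alpha+O\left(r^{-3}\cA+e^{-r/4}\right).
\end{equation}

Let $y=r\cA\le2r^2|\alpha|+2|\beta|$. We bound $\alpha$ using \eqref{West} and $\delta r^2\le1$, and we bound $\beta$ using \eqref{ab} and \eqref{near}. The result is
\begin{equation}
y(r)\le C+\frac{C\,y(r)}{r^2}+C\int_{r_1}^r\frac{y(s)}{s^2}\,ds .
\end{equation}
On any fixed interval $y$ is bounded, and at large $r$ the middle term can be absorbed. Gr\"onwall's inequality then gives $\cA\le C/r$ on $[r_1,r_*]$.

We may now integrate \eqref{Wdot}, divided by $\delta$, using dominated convergence. The last term contributes $O(\epsilon^2)$ to $W$. With $F_0=2\int_0^r\Gamma n_0s\,ds$ and the limiting value $n_0\phi_T\eta_T=-\ell n_0'/2r$, we find
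\begin{equation}
W(r_*)=\int_0^\infty\left[-4\omega r\,n_0\phi_T\eta_T+2iF_0\,(\phi_T\eta_T)'\right]dr+o(\delta)=2\ell(\omega+i\gamma)+o(\delta),
\end{equation}
where the second term was integrated by parts. By \eqref{West},
\begin{equation}\label{response}
\alpha_*=\omega+i\gamma+o(\delta).
\end{equation}

Throughout $|\zeta|\le\zeta_0$ we have $|\re\omega|\ge cp_j$ and $|\omega|\le Cp_j$. Hence $|\alpha_*|\ge c\delta=c/r_*^2$, and $\cA(r_*)\le C/r_*\le C|\alpha_*|r_*$. Lemma~\ref{lem:match}(ii) applies, so the eigenvalues $\omega^\pm$ exist. For these modes $|\alpha_*|^2=(p_j^2+\gamma^2)[1+o(1)]$. The region $r<r_*$ contributes only $O(1)$ to the norm, so
\begin{equation}
\int_0^R\rho_n\,r\,dr=\pm\frac{2R}{\pi K_{1j}}\,\frac{p_j^2+\gamma^2}{p_j^2}\,[1+o(1)].
\end{equation}
Finally, $\rho_n\to-\ell n_0'/2r$ locally. Dominated convergence gives $-\int_0^R\Gamma\rho_nr\,dr=\tfrac12\ell\gamma\,[1+o(1)]$. Substituting both integrals into \eqref{balance} proves \eqref{result2}.
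\end{proof}

\section{Discussion}\label{sec:disc}

A localised drain may suppress vortex splitting, but it cannot make the vortex stable in a large circular trap. The reason is Lemma~\ref{lem:sign}: at large $m$, the static response has negative norm density at every radius, so the drain acts on slow co-rotating sound as a gain. This agrees with Zel'dovich's condition $\omega<m\ell/r^2$, which holds across the bulk of any fixed drain at low enough frequency. A large trap always supports such frequencies. Any window of stability is therefore a finite-size effect.

For weak drains, the shape of the drain enters only through $\gamma$. The lowest mode has $j\simeq1.841$ and $K_{1j}\simeq1.449$, so \eqref{result2} reads
\begin{equation}
\im\omega\simeq1.14\,\frac{\ell\gamma}{R}\,\frac{1}{1+(\gamma R/1.841)^2}.
\end{equation}
The rate first rises with the drain strength and then falls as the vortex becomes pinned. Its maximum, at $\gamma=p_j$, is $1.05\,\ell/R^2$. In physical units this is $1.05\,\ell\hbar/MR^2$ for particles of mass $M$, independent of the drain profile and the interaction strength. For $\ell=2$ and $R=25$ we obtain $p_j\simeq0.074$ and a peak rate of $0.0034$. The eigenvalue $0.0767+0.00236i$ reported in \cite{patrick} is compatible with these values, although it was computed for a soft wall and a drain that is not small compared with the trap.

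The simulations of \cite{patrick} resupply density at fixed phase. Linearising that scheme replaces $P$ by $2P$ in the first line of \eqref{BdG} and by $0$ in the second. Neither \eqref{balance} nor the estimates \eqref{SE} change, so both theorems also hold for it.

The results concern linear stability with a Neumann wall, for flows with $|v_r|\le D/r$. We have not treated soft walls, resupply by linear gain or losses spread over the whole condensate. Nor have we estimated $m_*$ and $p_*$. For a strong drain, the trap size required by Theorem~\ref{thm:any} may be large and the growth slow, so there is no conflict with the stable simulations of \cite{zezyulin,patrick}. The weak-drain regime is the more accessible one, and \eqref{result2} shows that a singly quantised vortex suffices to test it.

\appendix

\section{Stationary profiles}\label{app:stat}

\subsection{Bounds}

Let $q$ be any continuous function with $|q|\le D$, and consider the first equation of \eqref{stat} with $f'(R)=0$. A bounded positive solution has $\ddot f\ge f/2$ for $r\le1/2$. It is therefore increasing there, with $f,\dot f\to0$ on the axis.

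The equation has a comparison principle. Let $f_1$ be a positive subsolution and $f_2$ a positive supersolution. On a maximal interval where $f_1>f_2$, the quantity $\dot f_1f_2-f_1\dot f_2$ is strictly increasing. It is also non-negative at the left end and non-positive at the right end, which is impossible. Hence $f_1\le f_2$.

The constant $1$ is a supersolution. For a subsolution take $e^{-g}$, with $g=A(r^{-2}+r^2R^{-4})$, so that $g'(R)=0$. We have
\[
\ddot g=4g,\qquad \dot g^2=4g^2-16A^2R^{-4},\qquad r^2(1-e^{-2g})\ge A/(1+g).
\]
For $R^2\ge4A$ it is thus enough that
\begin{equation}
4g^2-4g-1+\frac{2A}{1+g}\ge\ell^2+D^2\qquad\text{for all }g\ge0 .
\end{equation}
This holds for a large constant $A(\ell,D)$. The method of sub- and supersolutions now gives a unique positive solution, and $e^{-4A/r^2}\le n\le1$.

By \eqref{z}, $z=\nu/2$ obeys $\dot z\le\ell^2+D^2-z^2$. If $z$ exceeded $\sqrt{\ell^2+D^2}$ somewhere, it would blow up at a smaller positive radius. If it fell below $-\sqrt{\ell^2+D^2}$, it could not return to $z(R)=0$. This gives the second bound in \eqref{bounds}. At large $r$, $f=1+O(r^{-2})$ and $(rf')'=O(1/r)$. The mean value theorem on unit intervals then gives $\nu=O(1/r)$.

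Let $G=2\int_0^\infty\Gamma r\,dr$. Since $n\le1$, and $n$ increases on $r\le1/2$,
\begin{equation}\label{Fbound}
|F|\le G\ \text{ everywhere},\qquad 0\le F/n\le r^2\max\Gamma\ \text{ for }r\le1/2 .
\end{equation}
A draining vortex has $q=F/n$, so this completes \eqref{bounds}. For $\Gamma=\epsilon\hat\Gamma$ it also gives $F/n=O(\epsilon\min\{1,r^2\})$. Where $P=0$, the same bound holds for $\dot q=2r^2(\Gamma-P)-\nu q$.

\subsection{Existence}

Given $q$ with $|q|\le D$, solve for $f$ as above and compute $F$ from \eqref{P} and \eqref{stat}. Define a new $q$ by truncating $F/n$ to $[-D,D]$. This map on $C[0,R]$ is compact, because $F/n$ is uniformly Lipschitz away from the axis and uniformly $O(r^2)$ near it. It is continuous because $f$ is unique. Schauder's theorem gives a fixed point, and it remains to show that the truncation is inactive. For weak drains this follows from $F/n=O(\epsilon)$.

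For a general drain we use a Pohozaev identity, of the type known for non-draining vortices \cite{bmr}. On $r\le R/2$, where $P=0$, define
\begin{equation}
H=\tfrac12\dot f^2+\left(Fq-\tfrac12nq^2\right)+\tfrac12\ell^2(1-n)-\tfrac12r^2(1-n)^2 .
\end{equation}
At the fixed point $0\le nq\le F$, so the bracket is non-negative. Also $(F-nq)q'=0$ almost everywhere. Differentiating gives
\begin{equation}
H'=qF'-r(1-n)^2\le2r\Gamma G-r(1-n)^2 .
\end{equation}
Since $H(0)=\ell^2/2$, we have $H(r)+\int_0^r(1-n)^2s\,ds\le H_0\equiv\ell^2/2+G^2$. For fixed $D$ and large $R$, the density bound gives $H(R/2)\ge-1$. Hence
\begin{equation}
\int_0^{R/2}(1-n)^2r\,dr\le H_0+1,\qquad f'^2\le1+2H_0/r^2\quad(r\le R/2).
\end{equation}
These bounds force $n\ge1/2$ on $[r_2,R/2]$, for a radius $r_2$ that is independent of $D$. The density bound gives $n\ge1/2$ on $[R/2,R]$ as well. Thus $|F|/n\le2G$ for $r\ge r_2$.

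On $[0,r_2]$, up to the first radius at which $q=D$, the function $\psi=fe^{i\Theta}$ solves
\[
\ddot\psi=\left[\ell^2-2r^2(1-n+i\Gamma)\right]\psi .
\]
This is a linear equation whose coefficients are bounded independently of $D$. If $\psi\simeq ar^\ell$ on the axis, then $|\dot\psi|\le C|a|r^\ell$ on this interval, and $|\psi|\ge|a|r^\ell/2$ for $r\le r_3$. Here $C$ and $r_3>0$ do not depend on $D$. For $r\le r_3$ we get $q\le|\dot\psi/\psi|\le2C$. For $r\ge r_3$, the assumption $\Gamma(0)>0$ gives $F\ge F(r_3)\ge c|a|^2$, while $Fq=nq^2\le|\dot\psi|^2$. In both ranges $q\le D_1$, with $D_1$ independent of $D$. The truncation is therefore inactive when $D>\max\{D_1,2G\}$ and $R$ is large.

\section{Matching estimates}\label{app:match}

Here we prove Lemma~\ref{lem:match}. Let $\mathcal B=\partial_r^2+r^{-1}\partial_r-m^2r^{-2}$ and $\mathcal T=m\ell r^{-2}-iP+iqr^{-1}\partial_r$. Then \eqref{BdG} reads
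\begin{equation}
\begin{aligned}
\mathcal B\phi&=-2\omega\eta-\nu\phi'/r+2\mathcal T\eta,\\
\mathcal B\eta&=4\eta-2\omega\phi-\nu\eta'/r-4(1-n)\eta+2\mathcal T\phi .
\end{aligned}
\end{equation}
The constant matrix on the right has eigenvectors $(1,\tau)$ and $(-\tau,1)$, with eigenvalues $-p^2$ and $4+p^2$. We separate the sound wave $S$ from the evanescent wave $E$ by writing
\begin{equation}\label{sub}
\phi=e^{i\Lambda}(S-\tau E),\qquad \eta=e^{i\Lambda}(\tau S+E),\qquad \Lambda(r)=\frac{2\tau}{1+\tau^2}\int_{r_1}^r\frac{q}{s}\,ds .
\end{equation}
We have $\Lambda=O(|p|\log r)$ and $\im\Lambda=O(R^{-1}\log R)$. Since $q(R)=0$, the acoustic condition is $E'(R)=0$, and then $\phi'(R)=e^{i\Lambda(R)}S'(R)$. Define
\begin{equation}
\sigma=r^{-1}+|p|,\quad \lambda=r^{-2}+R^{-1}e^{-(R-r)/4},\quad \tilde\lambda=\lambda+|p|/r,\quad \cS=|S|+|S'|/\sigma,\quad \cE=|E|+|E'| .
\end{equation}
By \eqref{stat} and \eqref{bounds}, each of $1-n$, $\nu/r$, $P$ and $q'/r$ is $O(\lambda)$. Also $\tilde\lambda=O(1/r)$. The phase $\Lambda$ cancels the term proportional to $\tau qS'/r$ in the equation for $S$. What remains is
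\begin{equation}\label{SE}
(\mathcal B+p^2)S=O(\sigma\lambda\cS+\cE/r),\qquad E''-4E=O(\tilde\lambda\cS+\sigma\cE),
\end{equation}
with constants independent of $r_1\ge8$.

We first eliminate $E$. Write $\langle g\rangle_a(r)=\max_{r_1\le s\le R}e^{-a|r-s|}g(s)$ and $N=|E(r_1)|$. Consider the Green function of $\partial_r^2-4$ with a Dirichlet condition at $r_1$ and a Neumann condition at $R$. Both it and its $r$-derivative are $O(e^{-2|r-s|})$. Hence
\begin{equation}
\langle\cE\rangle_{1/2}\le C\left[Ne^{-(r-r_1)/2}+\tilde\lambda\,\langle\cS\rangle_{1/4}+\sigma(r_1)\langle\cE\rangle_{1/2}\right],
\end{equation}
where we used $|\tilde\lambda'|\le\tilde\lambda/4$. For large $r_1$ and small $p$, the last term can be absorbed on the left.

The first equation of \eqref{SE} gives $|\cS'|\le C(\sigma\cS+\cE)$. Integrating this from $r$ to $s$ and inserting the bound on $\cE$ yields
\begin{equation}
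\langle\cS\rangle_{1/4}\le\cS+C\sigma(r_1)\langle\cS\rangle_{1/4}+CNe^{-(r-r_1)/4}.
\end{equation}
We fix $r_1$ large enough to absorb the middle term too. For bounded data we conclude that
\begin{equation}\label{reduced}
\cE\le C\left(\tilde\lambda\cS+e^{-r/4}\right),\qquad |(\mathcal B+p^2)S|\le C\sigma\left(\lambda\cS+e^{-r/4}\right).
\end{equation}

Next we compare $S$ with Bessel functions. Let $h=r^m(1+|p|r)^{-m-1/2}$. Because $R|\im p|\le\zeta_0$, the small- and large-argument forms of $J_m$ and $Y_m$ show that every solution of $(\mathcal B+p^2)S=0$ obeys $\cS(r)/h(r)\le C\cS(s)/h(s)$ for $s\le r\le R$. Also $\int_s^R\lambda\,dr\le C/s$. Variation of constants and Gr\"onwall's inequality, applied to \eqref{reduced}, give $\cS\le Ch$ on $[r_1,R]$.

For $r\le r_*$, $\sigma$ is comparable to $1/r$, and both $|p|$ and $\tilde\lambda$ are $O(r^{-2})$. There \eqref{sub} gives $(\phi,\dot\phi)=(S,\dot S)+o(\cS+e^{-r/4})$. The growth bounds of part (i) and the first inequality of \eqref{near} now follow from \eqref{sub} and \eqref{reduced}. The second inequality follows from the first line of \eqref{BdG}, since $w=O(1)$ and $\nu=O(1/r)$ in this range.

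For part (ii), let $S_*$ be the solution of Bessel's equation with the same data as $S$ at $r_*$. Write $\cS[X]=|X|+|X'|/\sigma$. The same Gr\"onwall argument, started at $r_*$, gives
\begin{equation}
\cS[S-S_*]\le Ch\left(|\alpha_*|/r_*+e^{-r_*/5}\right)=o(|\alpha_*|h).
\end{equation}
Let $\mathcal J=m!(2/p)^mJ_m(pr)$, and let $\mathcal Y$ be the multiple of $Y_m(\pm pr)$ that behaves as $r^{-m}$ at small $r$. Then $\cS[\mathcal Y]\le C\sigma^{2m}h$. Since $|p|r_*\to0$, the coefficients of $\mathcal J$ and $\mathcal Y$ in $S_*$ are $\alpha_*[1+o(1)]$ and $O(|\alpha_*|r_*^{2m})$. Therefore
\begin{equation}\label{outer}
\cS[S-\alpha_*\mathcal J]\le|\alpha_*|\,h\left[o(1)+C(r_*\sigma)^{2m}\right]\qquad(r_*\le r\le R).
\end{equation}
At the wall, $r_*\sigma\to0$ and $\sigma h$ is comparable to $p_j^{1-m}j^{-1/2}$. This proves \eqref{wall}.

Finally, on $[r_*,R]$ we have $\rho_n=[1+o(1)]\,\re\tau\,|S|^2+O(|S||E|+|p||E|^2)$. When $\zeta\to0$, $\re\tau=\pm\tfrac12p_j[1+o(1)]$. Replacing $S$ by $\alpha_*\mathcal J$ and using
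\begin{equation}
\int_0^RJ_m(p_jr)^2\,r\,dr=\frac{R^2}{\pi jK_{mj}}
\end{equation}
gives the right side of \eqref{norm}, which is comparable to $j|\alpha_*|^2Rh(R)^2$. Since $rh^2$ is increasing, the errors from \eqref{outer} and \eqref{reduced} have relative size at most
\[
o(1)+\frac CR\int_{r_*}^R(r_*\sigma)^{2m}dr+\frac Cj\int_{r_*}^R\tilde\lambda\,dr=o(1).
\]
The terms containing $e^{-r/4}$ are negligible because $|\alpha_*|\ge c/r_*^2$. This proves \eqref{norm}.

\section{Static solutions at large $m$}\label{app:ric}

Here we prove \eqref{box}. For $m>\ell$, the solutions \eqref{axis} form an invertible matrix near the axis. Regular solutions therefore obey $\dot\chi=M\chi$ there, with $M=U+iV$. This representation persists for as long as $M$ stays finite. By \eqref{axis}, as $r\to0$ the diagonal entries of $M$ tend to $m-\ell$ and the off-diagonal entries tend to $\ell$. Since $k\to m$, the matrix starts strictly inside the region \eqref{box} when $m>2\ell$.

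Substituting into \eqref{BdG} with $\omega=P=0$ gives
\begin{equation}
\begin{aligned}
\dot M_{11}&=m^2-M_{11}^2-\nu M_{11}-M_{21}(M_{12}-2iq),\\
\dot M_{22}&=k^2-M_{22}^2-\nu M_{22}-M_{12}(M_{21}-2iq),\\
\dot M_{12}&=2m\ell+2iqM_{22}-(M_{11}+M_{22}+\nu)M_{12},\\
\dot M_{21}&=2m\ell+2iqM_{11}-(M_{11}+M_{22}+\nu)M_{21}.
\end{aligned}
\end{equation}
In this appendix, implied constants depend only on $\ell$ and $D$. Within \eqref{box} we have $M_{12}=O(1)$ and $M_{21}=O(m/k)$. Also $k/2\le T\le4k$, where $T=U_{11}+U_{22}$. Taking real and imaginary parts,
\begin{equation}
\begin{aligned}
\dot U_{11}&=m^2-U_{11}^2+O(m), &\qquad \dot V_{11}&=-2U_{11}V_{11}+O(m/k),\\
\dot U_{22}&=k^2-U_{22}^2+O(k), & \dot V_{22}&=-2U_{22}V_{22}+O(1),\\
\dot U_{12}&=2m\ell-TU_{12}+O(1), & \dot V_{12}&=2qU_{22}-TV_{12}+O(1),\\
\dot U_{21}&=2m\ell-TU_{21}+O(1), & \dot V_{21}&=2qU_{11}-TV_{21}+O(1).
\end{aligned}
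\end{equation}
Since $\dot k/k=2nr^2(2+\nu)/k^2=O(1)$, each boundary of \eqref{box} moves no faster than the error term in the corresponding equation. On the boundaries, the leading terms point inward, with at least the following sizes:
\[
\begin{array}{c|c|c|c|c|c|c}
U_{11}&U_{22}&U_{12},\,U_{21}&V_{11}&V_{22}&V_{12}&V_{21}\\ \hline
3m^2/4&3k^2/4&m\ell/2&m^{3/2}/k&\sqrt m&Dk/2&Dm/2
\end{array}
\]
As $k\ge m$, each exceeds its error term by a factor of order $\sqrt m$ or more. Hence for $m\ge m_*(\ell,D)$ the matrix $M$ never reaches the boundary of \eqref{box}. It therefore exists and satisfies \eqref{box} for all $r>0$.

\end{document}
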